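\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=32mm,right=32mm,bottom=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title[Global well-posedness of the 2-$d$ cubic stochastic NLW]
{A short proof of global well-posedness for the two-dimensional
cubic stochastic nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

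\begin{abstract}
We consider the renormalized defocusing cubic wave equation on the
two-dimensional torus, driven by an additive space-time white noise.
Gubinelli, Koch, Oh, and Tolomeo proved that it is globally well-posed
in $H^s\times H^{s-1}$ for $s>\frac45$, using the $I$-method.
We give a short proof with no $I$-operator, commutator estimate,
Strichartz estimate, or bootstrap argument.
We truncate the noise at a frequency determined by the size of the
solution, place the truncation error in a linear equation, and apply the
linear Gronwall inequality to the usual energy of what remains.
The argument covers $s>\frac34$ and also gives a double exponential
growth bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The cubic stochastic nonlinear wave equation}

We study the cubic stochastic nonlinear wave equation (SNLW) on
$\T^2=(\R/\Z)^2$, formally given by
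\begin{equation}\label{SNLW0}
\begin{cases}
\LL u+u^3=\xi\\
(u,\dt u)|_{t=0}=\vec\phi=(\phi_0,\phi_1),
\end{cases}
\qquad \LL=\dt^2+1-\Delta .
\end{equation}
Here $u$ is real-valued and $\xi$ is a space-time white noise on
$\T^2\times\R_+$. Gubinelli, Koch, and Oh \cite{GKO} renormalized this
equation and solved it locally in time. We begin with their formulation.

Let $e_n(x)=e^{2\pi i n\cdot x}$ and $\jb n=(1+4\pi^2|n|^2)^{1/2}$.
The solution of $\LL\Psi=\xi$ with zero initial data is
\begin{equation}\label{Psi}
\Psi(t)=\sum_{n\in\Z^2}e_n\int_0^t
\frac{\sin((t-t')\jb n)}{\jb n}\,d\beta_n(t').
\end{equation}
The $\beta_n$ are complex Brownian motions with $\E|\beta_n(t)|^2=t$,
independent except for the relation $\beta_{-n}=\overline{\beta_n}$.
Let $\PP_N$ be the projection onto the frequencies $\{|n|\le N\}$, and put
$\Psi_N=\PP_N\Psi$ and $\sigma_N(t)=\E[\Psi_N(x,t)^2]$. The Wick powers
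\[
\wick{\Psi_N}=\Psi_N,\qquad
\wick{\Psi_N^2}=\Psi_N^2-\sigma_N,\qquad
\wick{\Psi_N^3}=\Psi_N^3-3\sigma_N\Psi_N
\]
converge as $N\to\infty$ to distributions $\wick{\Psi^k}$; see
Lemma~\ref{LEM:sto}. Set
\begin{align*}
F(v)&=v^3+3v^2\Psi+3v\,\wick{\Psi^2}+\wick{\Psi^3},\\
F_N(v)&=v^3+3v^2\Psi_N+3v\,\wick{\Psi_N^2}+\wick{\Psi_N^3}.
\end{align*}
With the expansion $u=\Psi+v$ of \cite{BO96,DPD}, the renormalized
version of \eqref{SNLW0} is
\begin{equation}\label{SNLW}
\LL v+F(v)=0,\qquad \vec v(0)=\vec\phi,
\end{equation}
understood in the Duhamel sense. We write $\vec v=(v,\dt v)$ and
$\HH^s=H^s(\T^2)\times H^{s-1}(\T^2)$, equipped with its Hilbert norm.

\subsection{Global well-posedness}

The natural tool for extending solutions of \eqref{SNLW} is the energy
\begin{equation}\label{energy}
E(\vec v)=\frac12\|\vec v\|_{\HH^1}^2+\frac14\int_{\T^2}v^4\,dx .
\end{equation}
If $\Psi$ and its Wick powers were bounded functions, the Gronwall
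argument of Burq and Tzvetkov \cite{BT} would control $E(\vec v)$.
They have negative regularity, however, so $\vec v$ is only known to lie
in $\HH^{1-\eps}$, even for smooth data.

Gubinelli, Koch, Oh, and Tolomeo \cite[Theorem 1.2]{GKOT} overcame this
obstacle and proved global well-posedness for $s>\frac45$. They use the
modified energy $E(I_N\vec v)$ of the $I$-method \cite{CKSTT}. Their
proof requires three commutator estimates, a superlinear Gronwall
inequality inside a bootstrap argument, and a comparison of modified
energies along an increasing sequence of parameters $N$. The method has
been adapted to the plane \cite{Tolomeo} and to other models
\cite{Forlano,CLL,LLO}. For a viscous equation, Liu and Oh \cite{LO} do
without the $I$-method, but in that case dissipation makes the energy of
$v$ finite.

The purpose of this note is to give a direct proof of the following
statement, which contains \cite[Theorem 1.2]{GKOT}.

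\begin{theorem}\label{THM:GWP}
The renormalized cubic SNLW \eqref{SNLW} is globally well-posed in
$\HH^s$ for $s>\frac34$. Namely, the following holds on an event of
probability one.

\smallskip\noindent
\textup{(i)} Let $\frac34<s<1$. For every $\vec\phi\in\HH^s$, there is a
unique solution $\vec v\in C(\R_+;\HH^s)$ of \eqref{SNLW}. For each
$T>0$, the map $\vec\phi\mapsto\vec v\in C([0,T];\HH^s)$ is Lipschitz on
bounded sets. Moreover, for each $\theta>\frac32$ there is
$C=C(\omega,s,\theta)$ such that
\begin{equation}\label{growth}
\|\vec v(t)\|_{\HH^s}\le
\exp\Big(e^{C(1+t)^\theta}\log\big(2+\|\vec\phi\|_{\HH^s}\big)\Big),
\qquad t\ge0 .
\end{equation}

\noindent
\textup{(ii)} If $\vec\phi\in\HH^s$ with $s\ge1$, then the solution
belongs to $C(\R_+;\HH^{1-\eps})$ for every $\eps>0$.
\end{theorem}

Let us describe the argument. It rests on two properties of the noise:
\begin{equation}\label{two}
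\|\Psi_N\|_{L^\infty}\les\log N
\qquad\text{and}\qquad
\|F(v)-F_N(v)\|_{H^{s-1}}\les N^{-\delta}(1+\|v\|_{H^s})^2 .
\end{equation}
Take a solution on a compact interval $[t_0,t_1]$, and let $\Lambda$ be
the maximum of its $\HH^s$-norm there. This number is finite, so we may
choose our parameters in terms of it. If $N$ is a large power of
$\Lambda$, then the error $F(v)-F_N(v)$ is small. We feed this error,
together with the high frequencies of $\vec v(t_0)$, into a
\emph{linear} wave equation, and call the solution $z$. The remainder
$w=v-z$ solves $\LL w+F_N(v)=0$. It therefore has finite energy and sees
only the bounded function $\Psi_N$.

Gronwall's inequality for $E(\vec w)$ costs a factor
$e^{C(t_1-t_0)\log N}=\Lambda^{C'(t_1-t_0)}$, and we arrive at
\[
\Lambda\les\big(1+\|\vec v(t_0)\|_{\HH^s}\big)^2\,
\Lambda^{4(1-s)+C'(t_1-t_0)} .
\]
When $s>\frac34$, this bounds $\Lambda$ on intervals whose length does
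not depend on the solution. The precise statement is
Proposition~\ref{PROP:main}.

\subsection{Remarks and comments}

(i) The ingredients have the following origins. Splitting the data into
high and low frequencies is due to Bourgain \cite{BO98}. We solve for
the rough part first and then estimate the energy of the remainder, as
do Gallagher and Planchon \cite{GP} and Burq and Tzvetkov \cite{BT}.
Splitting a singular stochastic equation into a rough equation and a
regular coercive one, with a cutoff adapted to the size of the solution,
is an idea of Gubinelli and Hofmanov\'a \cite{GH} from the elliptic and
parabolic settings. Playing a logarithmic bound against a polynomial
rate, as in \eqref{two}, goes back to Nelson \cite{Nelson}. Finally, it
was observed in \cite{GKOT} that the logarithmic divergence of $\Psi$
lets one advance by a fixed time at the price of raising the norm to a
power. What is new here is the decomposition that turns this observation
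into a single linear Gronwall estimate.

\smallskip\noindent
(ii) The bound \eqref{growth} is obtained with $\theta=2$ in
\cite[Remark 3.7]{GKOT}, where it is also noted that a more involved
argument lowers the exponent below $2$. We do not claim that
$s>\frac34$ is optimal. The local theory of \cite{GKO} works for
$s>\frac14$, and the deterministic equation is globally well-posed for
$s>\frac25$ by the work of Roy \cite{Roy}.

\smallskip\noindent
(iii) The paper \cite{GKOT} also treats the damped equation with
Gibbsian data by an invariant measure argument. That result is
independent of the one considered here, and we do not discuss it.

\section{Preliminary lemmas}

This section contains the stochastic bounds and the local theory. Both
are standard, and we include proofs to keep the paper self-contained.
We write $\|f\|_{W^{r,p}}=\|\jb\nabla^rf\|_{L^p(\T^2)}$, where
$\jb\nabla=(1-\Delta)^{1/2}$. A \emph{dyadic} number is an element of
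$\{4,8,16,\dots\}$. Implicit constants are deterministic and depend only
on the regularity parameter ($a$ or $s$).

\subsection{Stochastic estimates}

We use two classical facts about jointly Gaussian, mean-zero, real random
variables; see \cite[Theorems I.3 and I.22]{Simon}. First, if each
variable is Wick ordered with respect to its own variance, then
\begin{equation}\label{Wick}
\E\big[\wick{X^k}\;\wick{Y^k}\big]=k!\,(\E[XY])^k .
\end{equation}
Second, a polynomial $Q$ of degree at most $k$ in such variables satisfies
\begin{equation}\label{chaos}
\|Q\|_{L^p(\Omega)}\le(p-1)^{k/2}\|Q\|_{L^2(\Omega)},\qquad 2\le p<\infty .
\end{equation}

\begin{lemma}\label{LEM:sto}
Let $0<a\le\frac14$. There exist $\delta=\delta(a)\in(0,1)$ and
measurable processes $A\ge1$ and $B\ge0$ with
\begin{equation}\label{mom}
\E\big[A(t)^3+B(t)\big]\les(1+t)^{3/2},
\end{equation}
such that, for all $t\ge0$, all dyadic $N$, and $k=1,2,3$,
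\begin{align}
\|\Psi_N(t)\|_{L^\infty}+\sigma_N(t)^{1/2}&\le A(t)\log N,\label{A}\\
\big\|\wick{\Psi^k}(t)-\wick{\Psi_N^k}(t)\big\|_{W^{-a,8}}
&\le B(t)N^{-\delta}.\label{B}
\end{align}
\end{lemma}

\begin{proof}
We fix $t$ and omit it from the notation. By \eqref{Psi} and the It\^o
isometry, for $N'\ge N$ we have
\begin{equation}\label{cov}
\E[\Psi_N(x)\Psi_{N'}(y)]=\Gamma_N(x-y),\qquad
\Gamma_N=\sum_{|n|\le N}c_ne_n,\qquad 0\le c_n\le\frac{t}{\jb n^2}.
\end{equation}
In particular, $\sigma_N\les t\log N$ for dyadic $N$.

We first prove \eqref{A}. Let $N=2^j$ with $j\ge2$. The ordinary power
$(\Psi_N)^j$ has at most $(2jN+1)^2\le64^j$ nonzero Fourier
coefficients. The Cauchy--Schwarz inequality and Plancherel's identity
then give $\|\Psi_N\|_{L^\infty}^{2j}\le64^j\int(\Psi_N)^{2j}dx$. Hence
\[
\E\|\Psi_N\|_{L^\infty}^{2j}\le64^j(2j\sigma_N)^j
\le\big(C_0(1+t)j^2\big)^j .
\]
Thus $X_j=\|\Psi_{2^j}\|_{L^\infty}\big/\big(j\sqrt{2C_0(1+t)}\,\big)$
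satisfies $\E X_j^{2j}\le2^{-j}$. Since $X_j^3\le1+X_j^{2j}$, we get
$\E\sup_{j\ge2}X_j^3\le2$. We take
$A=C(1+t)^{1/2}(1+\sup_{j\ge2}X_j)$ with $C$ large.

Next we prove \eqref{B}. Let $D=\wick{\Psi_{N'}^k}-\wick{\Psi_N^k}$,
where $N'\ge N\ge1$. By \eqref{Wick} and \eqref{cov}, we have
$\E[D(x)D(y)]=k!\,(\Gamma_{N'}^k-\Gamma_N^k)(x-y)$. Therefore
\[
\E|\jb\nabla^{-a}D(x)|^2\les t^k
\sum_{\substack{n_1,\dots,n_k\in\Z^2\\|n_1|>N}}
\frac{1}{\jb{n_1+\dots+n_k}^{2a}\jb{n_1}^2\cdots\jb{n_k}^2}.
\]
Define $r>1$ by $\frac1r=1-\frac a{2k}$. By H\"older's inequality and
Young's convolution inequality on $\Z^2$, the sum is at most
\[
\big\|\jb n^{-2a}\big\|_{\ell^{2/a}}\,
\big\|\jb n^{-2}\big\|_{\ell^r(|n|>N)}\,
\big\|\jb n^{-2}\big\|_{\ell^r}^{k-1}
\les N^{\frac2r-2}=N^{-a/k}\le N^{-a/3}.
\]
Applying \eqref{chaos} with $p=8$ and integrating in $x$, we obtain
\begin{equation}\label{Cauchy}
\big\|\wick{\Psi_{N'}^k}-\wick{\Psi_N^k}\big\|_{L^8(\Omega;W^{-a,8})}
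\les(1+t)^{3/2}N^{-a/6}.
\end{equation}
Now put $\delta=a/7$ and
\[
B=\sum_{k=1}^3\ \sum_{N\text{ dyadic}}N^\delta
\big\|\wick{\Psi_{2N}^k}-\wick{\Psi_N^k}\big\|_{W^{-a,8}} .
\]
Then $\E B\les(1+t)^{3/2}$. Whenever $B<\infty$, the sequence
$\wick{\Psi_N^k}$ converges in $W^{-a,8}$ along dyadic $N$. Its limit
$\wick{\Psi^k}$ satisfies \eqref{B} by telescoping.
\end{proof}

By \eqref{Cauchy}, the whole sequence $\wick{\Psi_N^k}$ converges in
$L^8(\Omega\times[0,T];W^{-a,8})$. So our Wick powers agree with those
of \cite{GKO,GKOT} for almost every $(\omega,t)$, and they almost surely
define the same equation \eqref{SNLW}.

Set $K=A^3+B\ge1$, and let $\theta>\frac32$. By \eqref{mom}, we have
$\E A(t)\les(1+t)^{1/2}$, and hence
\[
\E\int_0^\infty\bigg(\frac{A(t)}{(1+t)^\theta}
+\frac{K(t)}{(1+t)^3}\bigg)dt<\infty .
\]
It follows that, almost surely, for all $T\ge0$,
\begin{equation}\label{AK}
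\int_0^TA\,dt\le C(\omega)(1+T)^\theta
\qquad\text{and}\qquad
\int_0^TK\,dt\le C(\omega)(1+T)^3 .
\end{equation}
The exceptional set can be chosen independently of $a$ and $\theta$.
Indeed, it suffices to treat rational values, because \eqref{B} and
\eqref{AK} remain true when $a$ and $\theta$ increase.

We now fix $\omega$ outside this set, such that every $\Psi_N$ is
continuous in $(x,t)$. The rest of the paper is deterministic.

\subsection{A product estimate}

The fractional Leibniz rule on the torus (see, for example, \cite{BOZ})
states that
\begin{equation}\label{Leib}
\|fg\|_{W^{a,r}}\les\|f\|_{W^{a,p_1}}\|g\|_{L^{q_1}}
+\|f\|_{L^{p_2}}\|g\|_{W^{a,q_2}}
\end{equation}
when $0<a<1$, $1<r,p_i,q_i<\infty$, and
$\frac1r=\frac1{p_i}+\frac1{q_i}$. We also use the Sobolev embeddings
$H^{1/2}\subset L^4$ and $H^{3/4}\subset W^{1/4,4}\subset L^8$.

\begin{lemma}\label{LEM:prod}
For $0<a\le\frac14$, we have
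\[
\|f_1f_2\,g\|_{H^{-a}}\les
\|f_1\|_{H^{3/4}}\|f_2\|_{H^{3/4}}\|g\|_{W^{-a,8}} .
\]
\end{lemma}

\begin{proof}
We may take all functions smooth, since the product is defined in
general by continuous extension. Two applications of \eqref{Leib}, with
$\frac78=\frac38+\frac12$ and $\frac38=\frac14+\frac18$, give
\[
\|f_1f_2\,\varphi\|_{W^{a,8/7}}
\les\|f_1f_2\|_{W^{a,8/3}}\|\varphi\|_{H^a}
\les\|f_1\|_{H^{3/4}}\|f_2\|_{H^{3/4}}\|\varphi\|_{H^a}.
\]
Pairing $f_1f_2\,\varphi$ with $g$ proves the claim by duality.
\end{proof}

\subsection{Local well-posedness}

From now on, we fix
\[
\tfrac34<s<1\qquad\text{and}\qquad a=1-s\in\big(0,\tfrac14\big),
\]
and we take $\delta$, $A$, $B$, and $K$ corresponding to this value of
$a$. The flow of $\LL z=0$ is unitary on every $\HH^r$. Hence, if
$\LL z=f\in L^1([t_0,t_1];H^{r-1})$ and $\vec z(t_0)\in\HH^r$, then
$\vec z\in C([t_0,t_1];\HH^r)$ and
\begin{equation}\label{lin}
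\|\vec z(t)\|_{\HH^r}\le\|\vec z(t_0)\|_{\HH^r}
+\int_{t_0}^t\|f(t')\|_{H^{r-1}}\,dt' .
\end{equation}

\begin{lemma}\label{LEM:LWP}
For each $\vec\phi\in\HH^s$, the equation \eqref{SNLW} has a unique
maximal solution $\vec v\in C([0,T_*);\HH^s)$. If $T_*<\infty$, then
$\vec v$ is unbounded in $\HH^s$. Any two solutions bounded by $R$ in
$C([0,T];\HH^s)$ satisfy
\begin{equation}\label{Lip}
\|\vec v_1-\vec v_2\|_{C([0,T];\HH^s)}
\le C(\omega,s,R,T)\,\|\vec v_1(0)-\vec v_2(0)\|_{\HH^s}.
\end{equation}
\end{lemma}

\begin{proof}
Taking $N=4$ in \eqref{A} and \eqref{B}, we see that
$\|\wick{\Psi^k}(t)\|_{W^{-a,8}}\les K(t)$. We apply
Lemma~\ref{LEM:prod} to each term of $F$, using
$H^s\subset L^8\subset W^{-a,8}$ for the cubic term and $f_i=1$ where
needed. For $f,g$ in the ball of radius $R\ge1$ in $H^s$, this gives
\[
\|F(f)\|_{H^{s-1}}\les K(t)R^3,\qquad
\|F(f)-F(g)\|_{H^{s-1}}\les K(t)R^2\|f-g\|_{H^s}.
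\]
Let $J=[t_0,t_1]$. By \eqref{lin}, the Duhamel map is a contraction on
the ball of radius $R$ in $C(J;\HH^s)$, provided that
$\|\vec v(t_0)\|_{\HH^s}\le R/2$ and $R^2\int_JK\,dt$ is small. Since
$K$ is locally integrable, the existence time is bounded below when $R$
and $t_0$ range over bounded sets. This proves existence and the claim
about $T_*$. The difference estimate, \eqref{lin}, and Gronwall's
inequality yield \eqref{Lip}, and hence uniqueness.
\end{proof}

\section{Energy method for the renormalized cubic SNLW}

\subsection{The a priori estimate}

The key feature of the next proposition is that the restriction on the
time interval involves only the noise.

\begin{proposition}\label{PROP:main}
There exist $\eta>0$ and $\gamma>1$, depending only on $s$, with the
following property. Let $J=[t_0,t_1]\subset\R_+$, and let
$\vec v\in C(J;\HH^s)$ solve $\LL v+F(v)=0$. Suppose that
\begin{equation}\label{hyp}
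\int_JA\,dt\le\eta
\qquad\text{and}\qquad
\lambda\ge2+\|\vec v(t_0)\|_{\HH^s}+\int_JK\,dt .
\end{equation}
Then
\[
\Lambda:=\lambda+\sup_{t\in J}\|\vec v(t)\|_{\HH^s}\le\lambda^\gamma .
\]
\end{proposition}

\begin{proof}
Note that $2\le\lambda\le\Lambda<\infty$. Set $M=\Lambda^4$, and let $N$
be the dyadic number in $[M^{1/\delta},2M^{1/\delta})$. Then
\[
N^{-\delta}\le\Lambda^{-4}\qquad\text{and}\qquad\log N\les\log\Lambda .
\]
Since $v$ is given, we can write $v=z+w$, where $z$ and $w$ solve the
linear problems
\begin{alignat}{2}
\LL z&=F_N(v)-F(v),&\qquad\vec z(t_0)&=(1-\PP_M)\vec v(t_0),\label{zeq}\\
\LL w&=-F_N(v),&\vec w(t_0)&=\PP_M\vec v(t_0).\label{weq}
\end{alignat}
The constants below do not depend on $\eta$, which is chosen at the end.

\medskip\noindent
\textbf{Step 1: the rough part.}
By Lemma~\ref{LEM:prod}, \eqref{B}, and \eqref{hyp},
\[
\int_J\|F_N(v)-F(v)\|_{H^{s-1}}\,dt
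\les\Lambda^2N^{-\delta}\int_JB\,dt\le\lambda\Lambda^{-2}.
\]
We apply \eqref{lin} to \eqref{zeq} with $r=s$ and with $r=\frac12$.
Uniformly on $J$, we obtain
\begin{equation}\label{zbd}
\|\vec z\|_{\HH^s}\les\lambda,\qquad
\|z\|_{L^4}\les\|z\|_{H^{1/2}}
\les\lambda M^{\frac12-s}+\lambda\Lambda^{-2}
\les\lambda\Lambda^{4a-2}.
\end{equation}
In particular, $\|z\|_{L^4}\les1$, because $\lambda\le\Lambda$ and
$4a<1$.

\medskip\noindent
\textbf{Step 2: the finite energy part.}
Since $v\in C(J;L^8)$ and $\Psi_N$ is continuous, we have
$F_N(v)\in C(J;L^2)$. Hence \eqref{weq} gives $\vec w\in C(J;\HH^1)$ and
\[
\frac{d}{dt}E(\vec w)=\int_{\T^2}\dt w\,\big(w^3-F_N(v)\big)\,dx .
\]
Here we used the linear energy identity for the quadratic part of
\eqref{energy}. The quartic part can be differentiated because
$w\in C^1(J;L^2)\cap C(J;L^6)$. By the Cauchy--Schwarz inequality,
$Y=(1+E(\vec w))^{1/2}$ satisfies
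\begin{equation}\label{Y1}
Y'\le\|w^3-v^3\|_{L^2}+\|F_N(v)-v^3\|_{L^2}.
\end{equation}

For the first term, we have $|w^3-v^3|\les|z|(v^2+z^2)$. H\"older's
inequality, the embedding $H^s\subset L^8$, and \eqref{zbd} give
\begin{equation}\label{Y2}
\|w^3-v^3\|_{L^2}\les
\|z\|_{L^4}\big(\|v\|_{L^8}^2+\|z\|_{L^8}^2\big)
\les\lambda\Lambda^{4a}.
\end{equation}

For the second term, put $b=A\log N$. By \eqref{A}, we have the
pointwise bound
\[
|F_N(v)-v^3|\les bv^2+b^2|v|+b^3\les bv^2+b^3 .
\]
Moreover, $\|v\|_{L^4}^2\les\|w\|_{L^4}^2+\|z\|_{L^4}^2\les Y$ and
$(\log\Lambda)^3\les\Lambda^{4a}$. Thus
\begin{equation}\label{Y3}
\|F_N(v)-v^3\|_{L^2}\les A\,(\log\Lambda)\,Y+A^3\Lambda^{4a}.
\end{equation}

Inserting \eqref{Y2} and \eqref{Y3} into \eqref{Y1}, we find
$C_1=C_1(s)$ such that
\begin{equation}\label{Y4}
Y'\le C_1A\,(\log\Lambda)\,Y+C_1(\lambda+A^3)\Lambda^{4a}.
\end{equation}

\medskip\noindent
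\textbf{Step 3: conclusion.}
At the initial time,
\[
Y(t_0)\les1+\|\PP_M\vec v(t_0)\|_{\HH^1}+\|\PP_Mv(t_0)\|_{H^{1/2}}^2
\les M^a\lambda+\lambda^2\les\lambda^2\Lambda^{4a}.
\]
Also $\int_J(\lambda+A^3)\,dt\le2\lambda\int_JK\,dt\le2\lambda^2$.
Gronwall's inequality, applied to \eqref{Y4}, now yields
\[
\sup_JY\les\lambda^2\Lambda^{4a}
\exp\Big(C_1\log\Lambda\int_JA\,dt\Big)
\le\lambda^2\Lambda^{4a+C_1\eta}.
\]
Since
$\|\vec v\|_{\HH^s}\le\|\vec z\|_{\HH^s}+\|\vec w\|_{\HH^1}\les\lambda+Y$,
there is $C_2=C_2(s)$ such that
\[
\Lambda\le C_2\lambda^2\Lambda^{4a+C_1\eta}.
\]
Choose $\eta=(1-4a)/(2C_1)$, which is positive because $s>\frac34$. Then
$\Lambda^{(1-4a)/2}\le C_2\lambda^2$. As $\lambda\ge2$, this implies
$\Lambda\le\lambda^\gamma$ for some $\gamma=\gamma(s)>1$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:GWP}}

Let $\vec v$ be the maximal solution from Lemma~\ref{LEM:LWP}, and let
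$0<T<T_*$. Choose a partition $0=t_0<\dots<t_m=T$ such that
\[
\int_{t_j}^{t_{j+1}}A\,dt\le\eta\quad\text{for each }j,
\qquad m\le1+\frac1\eta\int_0^TA\,dt .
\]
Define
\[
\lambda_0=2+\|\vec\phi\|_{\HH^s}+\int_0^TK\,dt,
\qquad\lambda_{j+1}=\lambda_j^\gamma .
\]
Suppose that $\lambda_j\ge2+\|\vec v(t_j)\|_{\HH^s}+\int_0^TK\,dt$, as is
the case for $j=0$. Then Proposition~\ref{PROP:main} gives
\[
\lambda_j+\sup_{t\in[t_j,t_{j+1}]}\|\vec v(t)\|_{\HH^s}\le\lambda_{j+1},
\]
so the same supposition holds for $j+1$. By induction,
\begin{equation}\label{final}
\sup_{t\in[0,T]}\|\vec v(t)\|_{\HH^s}\le\lambda_m
=\exp\big(\gamma^m\log\lambda_0\big).
\end{equation}

By \eqref{AK}, with constants depending on $\omega$, $s$, and $\theta$,
we have
\[
m\le C(1+T)^\theta
\qquad\text{and}\qquad
\log\lambda_0\le C(1+T)\log\big(2+\|\vec\phi\|_{\HH^s}\big).
\]
Thus \eqref{final} implies \eqref{growth} for all $t<T_*$, and
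Lemma~\ref{LEM:LWP} shows that $T_*=\infty$. Lipschitz dependence on
bounded sets follows from \eqref{growth} and \eqref{Lip}. This
proves~(i).

Finally, let $\vec\phi\in\HH^s$ with $s\ge1$. Part (i) applies in
$\HH^{1-\eps}$ for every $0<\eps<\frac14$, and the resulting solutions
coincide by uniqueness. This proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{BOZ}
\'A.~B\'enyi, T.~Oh, T.~Zhao,
{\it Fractional Leibniz rule on the torus},
Proc. Amer. Math. Soc. 153 (2025), 207--221.

\bibitem{BO96}
J.~Bourgain,
{\it Invariant measures for the 2D-defocusing nonlinear Schr\"odinger
equation}, Comm. Math. Phys. 176 (1996), 421--445.

\bibitem{BO98}
J.~Bourgain,
{\it Refinements of Strichartz' inequality and applications to 2D-NLS
with critical nonlinearity},
Internat. Math. Res. Notices 1998, no.~5, 253--283.

\bibitem{BT}
N.~Burq, N.~Tzvetkov,
{\it Probabilistic well-posedness for the cubic wave equation},
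J. Eur. Math. Soc. 16 (2014), 1--30.

\bibitem{CLL}
A.~Chapouto, G.~Li, R.~Liu,
{\it Global dynamics for the stochastic nonlinear beam equations on the
four-dimensional torus}, arXiv:2312.13901.

\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao,
{\it Almost conservation laws and global rough solutions to a nonlinear
Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{DPD}
G.~Da Prato, A.~Debussche,
{\it Strong solutions to the stochastic quantization equations},
Ann. Probab. 31 (2003), 1900--1916.

\bibitem{Forlano}
J.~Forlano,
{\it Almost sure global well posedness for the BBM equation with infinite
$L^2$ initial data}, Discrete Contin. Dyn. Syst. 40 (2020), 267--318.

\bibitem{GP}
I.~Gallagher, F.~Planchon,
{\it On global solutions to a defocusing semi-linear wave equation},
Rev. Mat. Iberoamericana 19 (2003), 161--177.

\bibitem{GH}
M.~Gubinelli, M.~Hofmanov\'a,
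{\it Global solutions to elliptic and parabolic $\Phi^4$ models in
Euclidean space}, Comm. Math. Phys. 368 (2019), 1201--1266.

\bibitem{GKO}
M.~Gubinelli, H.~Koch, T.~Oh,
{\it Renormalization of the two-dimensional stochastic nonlinear wave
equations}, Trans. Amer. Math. Soc. 370 (2018), 7335--7359.

\bibitem{GKOT}
M.~Gubinelli, H.~Koch, T.~Oh, L.~Tolomeo,
{\it Global dynamics for the two-dimensional stochastic nonlinear wave
equations}, Int. Math. Res. Not. 2022, no.~21, 16954--16999;
arXiv:2005.10570.

\bibitem{LLO}
R.~Liu, S.~Liu, T.~Oh,
{\it Hyperbolic $O(N)$ linear sigma model and its mean-field limit},
arXiv:2511.21950.

\bibitem{LO}
R.~Liu, T.~Oh,
{\it On the two-dimensional singular stochastic viscous nonlinear wave
equations}, arXiv:2106.11806.

\bibitem{Nelson}
E.~Nelson,
{\it A quartic interaction in two dimensions},
in Mathematical Theory of Elementary Particles,
M.I.T. Press, Cambridge, Mass., 1966, 69--73.

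\bibitem{Roy}
T.~Roy,
{\it On the interpolation with the potential bound for global solutions
of the defocusing cubic wave equation on $\T^2$},
J. Funct. Anal. 270 (2016), 3280--3306.

\bibitem{Simon}
B.~Simon,
{\it The $P(\varphi)_2$ Euclidean (quantum) field theory},
Princeton University Press, Princeton, N.J., 1974.

\bibitem{Tolomeo}
L.~Tolomeo,
{\it Global well-posedness of the two-dimensional stochastic nonlinear
wave equation on an unbounded domain},
Ann. Probab. 49 (2021), 1402--1426.

\end{thebibliography}

\end{document}
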